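\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\mc}{\mathcal}
\newcommand{\real}{\mathbb{R}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Interior Estimates for Abreu's Equation]
{A Short Proof of the Interior Estimates\\ for Abreu's Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and direct proof of the interior estimates of Chen, Han, Li and Sheng for Abreu's equation in uniformly $K$-stable polytopes. The main step is a maximum principle for the Legendre transform with the barrier $\sqrt{1+|x|^2}$.
\end{abstract}

\maketitle

\section{Introduction}\label{Sec-Intro}

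This paper concerns convex solutions $u$ of the fourth-order equation
\begin{equation}\label{abreu}
\sum_{i,j=1}^n\frac{\partial^2u^{ij}}{\partial\xi_i\partial\xi_j}=-A
\end{equation}
in a polytope in $\real^n$, where $(u^{ij})=(u_{ij})^{-1}$ is the inverse Hessian and $A$ is prescribed. Abreu \cite{Ab} showed that \eqref{abreu} is the scalar curvature equation for toric K\"ahler metrics. The appropriate boundary conditions come from the work of Guillemin \cite{Gu}.

Donaldson \cite{D1}, \cite{D2} related \eqref{abreu} to stability and obtained interior estimates for $n=2$ from uniform $K$-stability. Chen, Li and Sheng \cite{CLS} treated Delzant polytopes of any dimension, assuming a bound for $u$ up to the boundary. Chen, Han, Li and Sheng \cite{CHLS} then extended Donaldson's theorem to all dimensions, and Li, Lian and Sheng \cite{LLS} adapted their method to a generalized equation. For Delzant polytopes there is also the much longer route through the estimates of Chen and Cheng \cite{CC} on compact K\"ahler manifolds. Our purpose is to give a simpler proof of the theorem in \cite{CHLS}.

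We first fix the notation. Let $\Delta=\{\delta_1>0,\dots,\delta_K>0\}$ be a bounded open polytope, where the $\delta_l$ are affine functions defining its distinct facets $\Sigma_l$. It need not be simple or rational. Put $\nu_l=\nabla\delta_l$. We write $d\mu$ for the Lebesgue measure, and $d\sigma$ for the measure on $\partial\Delta$ which equals $|\nu_l|^{-1}$ times the Euclidean area on $\Sigma_l$. With $v=\sum_l\delta_l\log\delta_l$, let
\begin{align*}
\mc C&=\{u\in C(\bar\Delta)\cap C^\infty(\Delta):\ u\text{ is convex}\},\\
\mc S&=\{u\in\mc C:\ u-v\in C^\infty(\bar\Delta)\}.
\end{align*}
As usual for Guillemin's boundary conditions, convexity in $\mc S$ is meant in the strict sense: $u$ has positive definite Hessian in $\Delta$ and along the relative interior of each face. This is the convention of \cite[Definition 1]{D2}, under which the results quoted from there in \cite{CHLS} are proved. Given $p_o\in\Delta$, the subclasses $\mc C_{p_o}$ and $\mc S_{p_o}$ consist of the functions with $u\ge u(p_o)=0$. Finally, set
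$$\mc L_A(u)=\int_{\partial\Delta}u\,d\sigma-\int_\Delta Au\,d\mu .$$

\begin{defn}
The pair $(\Delta,A)$ is \emph{uniformly $K$-stable}, with constant $\lambda>0$, if $\mc L_A$ annihilates affine functions and
$$\mc L_A(u)\ge\lambda\int_{\partial\Delta}u\,d\sigma\quad\text{for all }u\in\mc C_{p_o}.$$
\end{defn}

We prove the following result.

\begin{theorem}[\cite{CHLS}]\label{main}
Let $A\in C^\infty(\bar\Delta)$, let $(\Delta,A)$ be uniformly $K$-stable with constant $\lambda$, and let $u\in\mc S_{p_o}$ solve \eqref{abreu}. Then, for every $\Omega\subset\subset\Delta$, every integer $k\ge0$ and every $\alpha\in(0,1)$,
$$\|u\|_{C^{k+3,\alpha}(\Omega)}\le C\|A\|_{C^k(\bar\Delta)}.$$
The constant $C$ depends only on $n$, $k$, $\alpha$, $\Omega$, $\lambda$, the polytope $\Delta$ with its defining functions, and an upper bound for $\max_{\bar\Delta}|A|$.
\end{theorem}

The dependence on $\Delta$ and $\max|A|$ is not listed in the statement in \cite{CHLS}, but it enters the proof there through the determinant bounds. Remark \ref{example} shows that $\max|A|$ cannot be omitted. Our proof also gives $(u_{ij})\ge C^{-1}I$ in $\Omega$, so it yields the compactness theorem \cite[Theorem 4.2]{CHLS} as well.

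The proof in \cite{CHLS} proceeds by compactness. One finds a point where a limit of solutions is twice differentiable and strictly convex, and obtains regularity nearby from Donaldson's determinant estimate on sections. One then spreads the regularity by a second determinant estimate, which comes from a computation in affine geometry. We use none of these steps. Let $f(x)$ be the Legendre transform of $u$. We apply the maximum principle to
\begin{equation}\label{test}
\log\det(u_{ij})+\sqrt{1+|x|^2}-Nf .
\end{equation}
The equation is linear in $\log\det(u_{ij})$ in the coordinates $x$, so no gradient terms appear. The barrier grows only linearly, so $Nf$ dominates it as soon as $u$ is bounded on a single ball. The estimate at any given point of $\Delta$ then follows from one application of the local theory of Caffarelli and Caffarelli--Guti\'errez, which is also used in all of \cite{D2}, \cite{CLS} and \cite{CHLS}.

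Test functions of this kind are not new. Feng and Sz\'ekelyhidi \cite{FS} used the barrier $|x|^2/2$ for periodic solutions. Chen, Li and Sheng \cite[Proposition 3.1]{CLS} used a reference K\"ahler potential, which is why they needed a bound up to the boundary; see also \cite{CC}. Our contribution is the choice \eqref{test}, which needs only an interior bound. The idea of working on the sublevel sets of $f$ is taken from \cite{CLS} and \cite{CHLS}. Lemmas \ref{lower} and \ref{C0} are due to Donaldson \cite{D2}, and we include their proofs.

Section \ref{Sec-Prelim} collects the boundary behavior of $u$, two forms of the equation, and the results we quote. The determinant is estimated in Section \ref{Sec-Det}, and Theorem \ref{main} is proved in Section \ref{Sec-Proof}.

\section{Preliminaries}\label{Sec-Prelim}

We sum over repeated indices $i,j,a,b$, and we let $R$ be the diameter of $\Delta$. Constants $C$ depend on $u$ and $A$ only through $\lambda$ and an upper bound for $\max|A|$. In contrast, the symbol $O(\cdot)$ may depend on $u$. It is used only to justify limits and the existence of extrema.

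Let $u\in\mc S$, and write $H=(u^{ij})$ and $F=\log\det(u_{ij})$. By definition,
\begin{equation}\label{expand}
\nabla u=\sum_l\nu_l\log\delta_l+O(1),\qquad
D^2u=\sum_l\frac{\nu_l\otimes\nu_l}{\delta_l}+D^2(u-v).
\end{equation}

\begin{lemma}\label{bdry}
For $u\in\mc S$, we have $F\to+\infty$ at $\partial\Delta$, and
$$H(\nu_l,\nu_l)=O(\delta_l),\qquad |H\nu_l|=O(\delta_l^{1/2}).$$
Moreover, $H(\nu_l,\nu_l)/\delta_l\to1$ at each relative interior point of $\Sigma_l$.
\end{lemma}

\begin{proof}
First, $D^2u\ge cI$ for some $c>0$ depending on $u$. Otherwise $D^2u(\xi_m)(e_m,e_m)\to0$ for some points $\xi_m\to\xi\in\bar\Delta$ and unit vectors $e_m\to e$. By \eqref{expand}, $\nu_l\cdot e=0$ whenever $\delta_l(\xi)=0$, so $e$ is tangent to the open face containing $\xi$. Dropping the corresponding nonnegative terms in \eqref{expand} and passing to the limit, we contradict the strict convexity along that face.

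The largest eigenvalue of $D^2u$ tends to infinity at $\partial\Delta$, and therefore so does $F$. Next,
$$\delta_l^{-1}\nu_l\otimes\nu_l\le D^2u+O(1)I\le O(1)D^2u.$$
Evaluating these forms on $H\nu_l$ gives $H(\nu_l,\nu_l)=O(\delta_l)$, and $|H\nu_l|^2\le c^{-1}H(\nu_l,\nu_l)$. Near a relative interior point of $\Sigma_l$, we have $(D^2u)\nu_l=|\nu_l|^2\nu_l/\delta_l+O(1)$. The scalar product with $H\nu_l$ gives $1=H(\nu_l,\nu_l)/\delta_l+O(\delta_l^{1/2})$.
\end{proof}

Now place the origin at any point of $\Delta$, and set
$$x=\nabla u(\xi),\qquad f(x)=x\cdot\xi-u(\xi).$$
Since $\nu_l\cdot\xi=\delta_l-\delta_l(0)$, \eqref{expand} gives
\begin{equation}\label{fgrowth}
f=\sum_l\delta_l(0)\,|\log\delta_l|+O(1).
\end{equation}
In particular, $|\nabla u|\to\infty$ at $\partial\Delta$, so $\nabla u$ is a diffeomorphism of $\Delta$ onto $\real^n$. Thus the Legendre transform $f$ is smooth and convex in all of $\real^n$, with
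$$f(x)=\max_{\xi\in\bar\Delta}\big(x\cdot\xi-u(\xi)\big),\qquad |\nabla f|=|\xi|\le R,\qquad (f_{ij})=(u^{ij}).$$
We regard $F$ and $A$ as functions of either $\xi$ or $x$.

\begin{lemma}
If $u\in\mc S$ solves \eqref{abreu}, then
\begin{align}
u^{ij}\big(F_{\xi_i\xi_j}-F_{\xi_i}F_{\xi_j}\big)&=A,\label{eqxi}\\
f^{ij}F_{x_ix_j}&=A.\label{eqx}
\end{align}
\end{lemma}

\begin{proof}
We have $\partial_{\xi_j}u^{ij}=-u^{ia}u^{jb}u_{abj}=-u^{ia}F_{\xi_a}$, so $A=\partial_{\xi_i}(u^{ia}F_{\xi_a})$. Expanding gives \eqref{eqxi}. Substituting $u^{ia}\partial_{\xi_a}=\partial_{x_i}$ and $\partial_{\xi_i}=f^{ij}\partial_{x_j}$ gives \eqref{eqx}.
\end{proof}

Apart from classical linear estimates and Sobolev inequalities, we quote only the following two facts. Part (a) is due to Caffarelli and Guti\'errez \cite{CG}; for the version with a right-hand side, see \cite{TW} or \cite{Le}. Part (b) is due to Caffarelli \cite{Ca}.

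\begin{theorem}\label{quoted}
Let $S\subset B_\Lambda(0)$ be open and convex, and let $S'\subset S$ be a nonempty open set with $\dist(S',\partial S)\ge\Lambda^{-1}$. Let $h\in C^\infty(\bar S)$ be convex, with $h=0$ on $\partial S$ and $\Lambda^{-1}\le\det(h_{ij})\le\Lambda$ in $S$.

{\rm(a)} There are $\gamma\in(0,1)$ and $C$, depending only on $n$ and $\Lambda$, such that
$$\|z\|_{C^\gamma(S')}\le C\big(\sup_S|z|+\sup_S|h^{ij}z_{ij}|\big)\quad\text{for all }z\in C^\infty(\bar S).$$

{\rm(b)} For any $\gamma\in(0,1)$, the norm $\|h\|_{C^{2,\gamma}(S')}$ is bounded in terms of $n$, $\Lambda$, $\gamma$ and $\|\det(h_{ij})\|_{C^\gamma(S)}$.
\end{theorem}

\section{Estimates of the Determinant}\label{Sec-Det}

In this section, $u\in\mc S$ is a solution of \eqref{abreu} and $0\in\Delta$. Stability is not needed here. We begin with Donaldson's lower bound \cite[Theorem 5]{D2}.

\begin{lemma}\label{lower}
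We have $F\ge-C$ in $\Delta$, where $C$ depends only on $n$, $R$ and $\max|A|$.
\end{lemma}

\begin{proof}
Let $\varepsilon=1/(2R^2)$. By Lemma \ref{bdry}, $F-\varepsilon|\xi|^2/2$ has a minimum in $\Delta$. At that point $F_{\xi_i}=\varepsilon\xi_i$ and $(F_{\xi_i\xi_j})\ge\varepsilon I$, so \eqref{eqxi} gives
$$A\ge(\varepsilon-\varepsilon^2R^2)\sum_iu^{ii}\ge\frac{n\varepsilon}{2}\,e^{-F/n}.$$
This bounds $F$ from below at the minimum point. Since $\varepsilon|\xi|^2\le1$, it bounds $F$ from below everywhere.
\end{proof}

The next lemma is the main step.

\begin{lemma}\label{upper}
Suppose that $\bar B_r(0)\subset\Delta$ and $u\le M$ on $\bar B_r(0)$. Then
\begin{equation}\label{up}
f\ge r|x|-M\quad\text{and}\quad F\le Nf+C\quad\text{in }\real^n,
\end{equation}
where $N>0$ and $C$ depend only on $n$, $\Delta$, $r$, $M$ and $\max|A|$.
\end{lemma}

\begin{proof}
The first inequality follows from $f(x)\ge x\cdot\xi-M$ for $|\xi|\le r$. By \eqref{expand}, $F\le n\sum_l|\log\delta_l|+O(1)$. Since $\delta_l(0)\ge r|\nu_l|$, \eqref{fgrowth} gives
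\begin{equation}\label{soft}
F\le N_0f+O(1),\qquad\text{where }N_0=\frac{n}{r\min_l|\nu_l|}.
\end{equation}
Set
$$\psi=\sqrt{1+|x|^2},\qquad N=N_0+\frac{n+3}{r},\qquad G=F+\psi-Nf.$$
As $\psi\le1+(f+M)/r$, we have
\begin{equation}\label{G}
G\le F-N_0f-(n+2)\psi+C.
\end{equation}
By \eqref{soft} and \eqref{G}, $G\to-\infty$ as $|x|\to\infty$, so $G$ has a maximum at some point $x^*$. Note that $\det(f^{ij})=e^F$ and that $\psi$ is convex, with $\det(\psi_{ij})=\psi^{-n-2}$. At $x^*$, \eqref{eqx} and the arithmetic-geometric mean inequality give
$$0\ge f^{ij}G_{ij}=A-nN+f^{ij}\psi_{ij}\ge A-nN+n\big(e^F\psi^{-n-2}\big)^{1/n}.$$
Hence $F\le(n+2)\log\psi+C$ at $x^*$. Inserting this in \eqref{G} and using $f\ge-M$, we obtain $G(x^*)\le C$. Therefore $F-Nf\le G\le C$ everywhere.
\end{proof}

\section{Proof of the Main Theorem}\label{Sec-Proof}

The hypothesis of Lemma \ref{upper} is supplied by stability, as in \cite[Corollaries 2 and 3]{D2}.

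\begin{lemma}\label{C0}
Under the assumptions of Theorem \ref{main},
$$0\le u(\xi)\le C\dist(\xi,\partial\Delta)^{-n}\quad\text{in }\Delta,$$
where $C$ depends only on $n$, $\Delta$ and $\lambda$.
\end{lemma}

\begin{proof}
We claim that $\mc L_A(u)=n\mu(\Delta)$. Choose a smooth function $\chi$ with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$, and let $\eta=\prod_l\chi(\delta_l/\varepsilon)$. Testing \eqref{abreu} with $\eta u$ gives
$$-\int_\Delta A\eta u\,d\mu=\int_\Delta\big(n\eta+2u^{ij}\eta_iu_j+u\,u^{ij}\eta_{ij}\big)\,d\mu.$$
We let $\varepsilon\to0$, using \eqref{expand} and Lemma \ref{bdry}. The term $u^{ij}\eta_iu_j$ is $O(\varepsilon^{-1/2}|\log\varepsilon|)$ and is supported on a set of volume $O(\varepsilon)$. The terms of $u^{ij}\eta_{ij}$ in which two different factors of $\eta$ are differentiated are $O(\varepsilon^{-1})$ and are supported on a set of volume $O(\varepsilon^2)$. So none of these contributes to the limit. In the remaining terms we substitute $\delta_l=\varepsilon t$. By dominated convergence,
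$$\int_\Delta u\,\frac{H(\nu_l,\nu_l)}{\varepsilon^2}\,\chi''\Big(\frac{\delta_l}{\varepsilon}\Big)\prod_{m\ne l}\chi\Big(\frac{\delta_m}{\varepsilon}\Big)\,d\mu
\ \longrightarrow\ \int_1^2t\chi''(t)\,dt\int_{\Sigma_l}u\,d\sigma.$$
Since $\int_1^2t\chi''\,dt=-1$, the claim follows.

Stability now gives $\int_{\partial\Delta}u\,d\sigma\le n\mu(\Delta)/\lambda$. The function $u$ is nondecreasing along rays from $p_o$, so integration along these rays gives
$$\int_\Delta u\,d\mu\le\frac1n\max_l\delta_l(p_o)\int_{\partial\Delta}u\,d\sigma\le C.$$
Finally, $u\ge0$, and by convexity $u(\xi)$ is at most the average of $u$ over any ball in $\Delta$ centered at $\xi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Step 1: derivatives up to order three.} Fix $r>0$ and a point at distance at least $2r$ from $\partial\Delta$, and take this point as the origin. Constants may now depend on $r$. By Lemma \ref{C0}, Lemma \ref{upper} applies with $M=Cr^{-n}$. Set
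$$x_o=\nabla u(0),\qquad S_1=\{f<1\},\qquad S_2=\{f<2\}.$$
We have $f(x_o)=-u(0)\le0$, $|\nabla f|\le R$ and $f\ge r|x|-M$. Hence
$$B_{1/R}(x_o)\subset S_1\subset S_2\subset B_{(M+2)/r}(0),\qquad \dist(S_1,\partial S_2)\ge1/R.$$
By Lemmas \ref{lower} and \ref{upper}, $|F|\le C$ in $S_2$. Recall that $\det(f_{ij})=e^{-F}$.

In view of \eqref{eqx}, Theorem \ref{quoted}(a) with $h=f-2$ bounds $F$ in $C^\gamma(S_1)$. Then Theorem \ref{quoted}(b) with $h=f-1$ bounds $f$ in $C^{2,\gamma}(B_{1/(2R)}(x_o))$. In this ball, therefore, $C^{-1}I\le(f_{ij})\le CI$, and the coefficients $f^{ij}$ are bounded in $C^\gamma$. The $W^{2,p}$ estimate \cite[Theorem 9.11]{GT} for \eqref{eqx}, with $p$ large, bounds $F$ in $C^{1,\gamma}$ on a smaller ball. The Schauder estimate for $f^{ij}(f_a)_{ij}=-F_{x_a}$ then bounds $D^3f(x_o)$.

By the chain rule, these are bounds for the first three derivatives of $u$ at the chosen point. Thus, for every $\Omega\subset\subset\Delta$,
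\begin{equation}\label{C3}
C^{-1}I\le(u_{ij})\le CI\quad\text{in }\Omega,\qquad \|u\|_{C^3(\Omega)}\le C.
\end{equation}

\emph{Step 2: higher derivatives.} This is the usual bootstrap, arranged so that the dependence on $\|A\|_{C^k}$ is linear. Expanding \eqref{abreu} and applying $\partial^\beta$ with $|\beta|=k$, we get
\begin{equation}\label{fourth}
u^{ia}u^{jb}(\partial^\beta u)_{ijab}=\partial^\beta A+Q_\beta .
\end{equation}
Here each term of $Q_\beta$ is a polynomial in the $u^{ij}$ times a product of the form $D^{m_1+3}u\cdots D^{m_q+3}u$, with $q\ge2$ and $m:=\sum_sm_s=k+2-q\le k$.

Let $p=n/(1-\alpha)$, and let $B\subset\subset\Delta$ be a ball. If $m\ge1$, the Gagliardo--Nirenberg inequality \cite{Ni} gives
$$\|D^{m_s+3}u\|_{L^{pm/m_s}(B)}\le C\|D^3u\|_{L^\infty(B)}^{1-m_s/m}\,\|D^3u\|_{W^{m,p}(B)}^{m_s/m}.$$
The terms with $m=0$ are bounded by \eqref{C3}. So H\"older's inequality and \eqref{C3} yield $\|Q_\beta\|_{L^p(B)}\le C(1+\|u\|_{W^{k+3,p}(B)})$.

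The operator in \eqref{fourth} has symbol $(u^{ij}\zeta_i\zeta_j)^2$. By \eqref{C3}, it is uniformly elliptic in $B$, with uniformly Lipschitz coefficients. The interior $L^p$ estimate \cite{ADN} gives, on the concentric ball $B'$ of half the radius,
$$\|u\|_{W^{k+4,p}(B')}\le C\big(1+\|A\|_{C^k(\bar\Delta)}+\|u\|_{W^{k+3,p}(B)}\big).$$
By induction on $k$, starting from \eqref{C3}, $u$ is bounded in $W^{k+4,p}$ on each compact subset of $\Delta$ by $C(1+\|A\|_{C^k(\bar\Delta)})$. Morrey's inequality gives the same bound for $\|u\|_{C^{k+3,\alpha}(\Omega)}$. Finally, $\mc L_A(1)=0$ implies $\max|A|\ge\sigma(\partial\Delta)/\mu(\Delta)$, so the term $1$ can be absorbed.
\end{proof}

\begin{remark}\label{example}
For $k\ge1$, the constant in Theorem \ref{main} must depend on $\max|A|$. Take $\Delta=(-1,1)$, $\delta_1=1+\xi$, $\delta_2=1-\xi$ and $p_o=0$. For $t\ge1$, set
$$w=\tfrac12(1-\xi^2)+t^2\xi^2(1-\xi^2)^2,\qquad A=-w'',$$
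and define $u$ by $u''=1/w$ and $u(0)=u'(0)=0$. Then $u$ solves \eqref{abreu}. It lies in $\mc S_{p_o}$ because
$$u''-v''=-\frac{4t^2\xi^2}{1+2t^2\xi^2(1-\xi^2)}.$$
Integration by parts gives $\mc L_A(\phi)=\int w\phi''\,d\xi$ for $\phi\in\mc C$. For $\phi\in\mc C_{p_o}$, this is at least
$$\frac12\int_{-1}^1(1-|\xi|)\phi''\,d\xi=\frac12\big(\phi(1)+\phi(-1)\big),$$
so we may take $\lambda=1/2$ for all $t$. As $t\to\infty$, $u''(s/t)\to2/(1+2s^2)$ smoothly on compact sets. Hence the $C^{k+3,\alpha}$ norm of $u$ on $(-\frac12,\frac12)$ grows at least like $t^{k+1+\alpha}$, whereas $\|A\|_{C^k}$ grows like $t^2$.
\end{remark}

\end{document}
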